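# The magnetization of the frustrated square lattice Heisenberg antiferromagnet near saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper and lower bounds of the same order on the zero temperature magnetization deficit near the saturation field, uniformly for $0\le J_2/J_1\le\frac12$. At $J_2/J_1=\frac12$ the singularity is a square root without a logarithmic factor, contrary to the accepted prediction.

## I. Introduction

Consider the spin-$S$ Hamiltonian

$$H=\sum_{\langle z,z'\rangle}\vec S(z)\cdot\vec S(z')+\alpha\sum_{[z,z']}\vec S(z)\cdot\vec S(z')-B\sum_zS_3(z)\tag{1.1}$$

on the square lattice, with nearest neighbor pairs $\langle z,z'\rangle$ and diagonal pairs $[z,z']$. For $0\le\alpha\le\frac12$ the magnetization per site $M$ saturates at $B=8S$. Put

$$\mu=8S-B,\qquad g=1-2\alpha .$$

At $g=\mu=0$ the one magnon energy is $2S(1+\cos p_1)(1+\cos p_2)$, which vanishes on two crossing lines. The approach to saturation has been discussed several times.

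1. From small spin-$\frac12$ clusters, Yang and Mütter [1] inferred a linear law which turns into a square root near $\alpha=\frac12$.

2. For fixed $g>0$, dilute Bose gas theory replaces the linear law by $\mu\ln(1/\mu)$ [2]. For the continuum gas this was proved by Lieb and Yngvason [3].

3. At $g=0$, magnons localized on lines produce a finite-size jump [4,5]. Honecker [4] therefore attributed the square root of Ref. [1] to boundary effects and the fitting ansatz. An essential singularity was suggested in Ref. [6].

4. Jackeli and Zhitomirsky [7] summed ladder diagrams and predicted $S-M\sim\sqrt\mu\,\ln(1/\mu)$ at $g=0$. This is still the expected form [8].

This paper determines the order of the singularity. Throughout, $M$ is taken in the thermodynamic limit. At a jump it may be any value between the one-sided limits.

**Theorem 1.** *For every $S\ge\frac12$ there are $C,\mu_0>0$ such that, for all $0\le\alpha\le\frac12$ and $0<\mu\le\mu_0$,*

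$$C^{-1}\mathcal D\le S-M\le C\mathcal D,\qquad \mathcal D(\mu,g)=\frac\mu g\ln\Big(1+\frac g{\sqrt\mu}\Big),\tag{1.2}$$

*where $\mathcal D(\mu,0)=\sqrt\mu$.*

Thus the square root of Ref. [1] has the correct order at $\alpha=\frac12$, and the logarithm of Ref. [7] is absent.

The idea is the following. At $g=0$ a magnon confined to a rectangle has an energy that depends on the area but not on the aspect ratio. The predicted logarithm counts the dyadic aspect ratios. However, bosons in two rectangles of very different shape can hardly cross, so the shapes cannot be used independently.

Section II reduces Theorem 1 to an energy inequality for bosons. Section III reduces that inequality to two propositions. The first is proved in Section IV, and the second in Sections V and VI.

We write $\lesssim$ for an inequality up to a constant factor and $\asymp$ for a two-sided one. The constants may depend on $S$ in Section II and are absolute afterwards.

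## II. The magnetization curve

Take an $\ell\times\ell$ square with sites $z=(x,y)$. Let $n_z=S-S_3(z)$ and $N=\sum n_z$. For a bond or plaquette $X$ put

$$k_X=S_X^-S_X^++n_X(n_X-1),$$

where the subscript denotes the sum over $X$. Completing the squares of the total spins, as in Ref. [9], gives $H=\mathcal H-\mu N$ up to a constant and boundary terms of norm $O(\ell)$, with

$$\mathcal H=\frac{1-g}4\sum_{\rm plaquettes}k_X+\frac g2\sum_{\rm bonds}k_X\ \ge0 .$$

The function $\mathcal P(\mu)=-\lim\ell^{-2}\inf{\rm spec}(\mathcal H-\mu N)$ is convex and vanishes at $\mu=0$. Since $S-M$ lies between its one-sided derivatives,

$$\mathcal P(\mu)/\mu\le S-M\le\mathcal P(2\mu)/\mu .$$

It therefore suffices to show $\mathcal P\asymp\mu\mathcal D$.

Introduce bosons by $S^+(z)=(-1)^{x+y}\sqrt{2S-n_z}\,b_z$. With lattice differences $\nabla$, define

$$T_2=\sum_{\rm plaquettes}(\nabla_1\nabla_2b)^\dagger(\nabla_1\nabla_2b),\qquad T_1=\sum_{\rm bonds}(\nabla b)^\dagger(\nabla b),\qquad W=\sum_zn_z(n_z-1).$$

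We have $n(\sqrt{2S}-\sqrt{2S-n+1})^2\le n(n-1)$ and $T_2\lesssim T_1$. Hence, as quadratic forms on spin states,

$$\mathcal H\gtrsim T_2+gT_1+W.\tag{2.1}$$

Conversely, $\mathcal H\lesssim T_2+gT_1$ on states with at most one magnon per plaquette.

The main step is the following inequality.

**Theorem 2.** *There are absolute constants $c_0,C_0>0$ such that, if $\ell$ is a power of two and $C_0\ell\le N\le2\ell^2$, then on the $N$-boson space*

$$T_2+W\ge c_0N^3/\ell^4 .\tag{2.2}$$

To deduce Theorem 1, put $\Lambda=\ln(g^2/\mu)$. The large constant $\Lambda_0$ is fixed in case 2.

**1. The case $\Lambda\le\Lambda_0$, including $g=0$.** Here $\mathcal D\asymp\sqrt\mu$.

Sectors with $N<C_0\ell$ have energy at least $-O(\ell)$. For $N>2\ell^2$ we have $W\ge N$, so these sectors have positive energy when $\mu$ is small. Thus (2.1) and (2.2) give $\mathcal P\lesssim\mu^{3/2}$.

For the converse, tile the lattice by squares of side $\lambda$. Put one magnon in each, with a wave function proportional to $\varphi(z/\lambda)$, where $\varphi$ is smooth and supported inside the unit square. Its energy is $\lesssim\lambda^{-4}+g\lambda^{-2}$. This is at most $\mu/2$ if $\lambda$ is a large multiple of $\mu^{-1/4}$. So $\mathcal P\ge\mu/(2\lambda^2)\gtrsim\mu^{3/2}$.

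**2. The case $\Lambda>\Lambda_0$.** Here $\mathcal D\asymp\mu\Lambda/g$, and the usual box method [3,10] suffices.

In (2.1) keep only the terms inside squares of side $\lambda$. The one-particle operator on a square is $\epsilon=\Delta\otimes\Delta+g(\Delta\otimes1+1\otimes\Delta)$, where $\Delta\ge0$ is the Neumann Laplacian of a path. Expanding in cosines and using Cauchy–Schwarz, we get $|f(z)-\bar f|^2\le G\langle f,\epsilon f\rangle$. Here $\bar f$ is the mean of $f$ and

$$G\lesssim\sum_{k=1}^\lambda\sum_{k'=0}^k\frac1{k^2(g+k'^2/\lambda^2)}\lesssim\frac1g\sum_k\frac{\min(k,1+\lambda\sqrt g)}{k^2}\lesssim\frac{\ln(2+\lambda\sqrt g)}g .$$

Hence $\lambda^{-2}\sum|f|^2\lesssim|f(z)|^2+G\langle f,\epsilon f\rangle$ for every $z$. If the square contains $n\ge2$ bosons, apply this to the first one, with $z$ the position of the second. The result is

$$n\lambda^{-2}\lesssim W+G(T_2+gT_1).$$

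Choose $\lambda^2$ to be a small multiple of $g/(\mu\Lambda)$, which is possible for large $\Lambda_0$. Then a square with $n\ge2$ has energy at least $\mu n$. Therefore $\mathcal P\le\mu/\lambda^2\lesssim\mu\mathcal D$.

For the converse, let $\lambda^2$ be a large multiple of $g/\mu$. In each square put $n=\lfloor\Lambda\rfloor$ magnons in the Jastrow state

$$\prod_k\varphi(z_k/\lambda)\prod_{k<l}\vartheta\Big(\frac4\Lambda\ln\frac{|z_k-z_l|}{r_0}\Big),\qquad r_0=4g^{-1/2},$$

where $\vartheta$ is a smooth step from $0$ to $1$ on $[0,1]$. The pair factors equal one beyond $r_1=r_0e^{\Lambda/4}$. Since $n^2r_1^2/\lambda^2\lesssim\Lambda^2e^{-\Lambda/2}$, they remove at most half of the squared norm.

Let $\gamma(z)=(\Lambda|z|)^{-1}$ for $r_0/2\le|z|\le2r_1$, and $\gamma=0$ otherwise. Then

$$\sum\gamma\lesssim r_1/\Lambda,\qquad\sum\gamma^2\lesssim1/\Lambda,\qquad\sum\gamma^4\lesssim g/\Lambda^4 .$$

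Apart from the factor $\prod_{l\ge2}\varphi(z_l/\lambda)$, a first difference in $z_1$ is $\lesssim\lambda^{-1}+\sum_l\gamma(z_1-z_l)$. A mixed difference is $\lesssim\lambda^{-2}+\Lambda\sum_l\gamma(z_1-z_l)^2$.

Average over independent $z_l$ of density $\lesssim\lambda^{-2}$. The two mean squares are $\lesssim\lambda^{-2}$ and $\lesssim g\lambda^{-2}$. So the energy per magnon is $\lesssim g\lambda^{-2}$, which is at most $\mu/2$ by the choice of $\lambda$. Hence $\mathcal P\ge n\mu/(2\lambda^2)\gtrsim\mu\mathcal D$.

It remains to prove Theorem 2.

## III. The magnon density in the Haar basis

Fix $K_0\ge4$ and let $2K_0\ell\le N\le2\ell^2$. Choose a power of two $a_0$ with

$$K=a_0N/\ell^2\in[K_0,2K_0).$$

Then $2\le a_0\le\ell$. Suppose that a normalized $N$-boson state $\Psi$ satisfies

$$\langle T_2+W\rangle\le N/a_0^2 .\tag{3.1}$$

We shall show that $K$ is bounded by an absolute constant. For large $K_0$ this is a contradiction, and (2.2) follows with $c_0=(2K_0)^{-2}$.

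### Notation

Areas $|Q|$ are measured in units of $a_0$ sites, and $\int$ is the average over all sites. For operator-valued functions put

$$(F,G)=\int\langle F(z)\Psi,G(z)\Psi\rangle,\qquad\|F\|_2^2=(F,F).$$

We use the tensor Haar basis. A *regular* mode $h_Q\propto h_I(x)h_J(y)$ belongs to a dyadic rectangle $Q=I\times J$, where $h_I=\pm1$ on the two halves of $I$. In the remaining, *exceptional*, modes at least one factor is the constant function. We label these by $Q$ too, and normalize all modes by $|h_Q|=|Q|^{-1/2}$ on their support. Then

$$b(z):=\sqrt{a_0}\,b_z=\sum_Qh_Q(z)a_Q$$

with canonical annihilation operators $a_Q$.

Let $n_Q=a_Q^\dagger a_Q$, and let $\Pi_Q$ project on $n_Q\ge1$. The density of particles, the density of occupied modes and the amplitude of isolated pairs are

$$\rho=\sum_Qh_Q^2n_Q,\qquad\nu=\sum_Qh_Q^2\Pi_Q,\qquad\sigma=\sum_Qh_Q^2\,|0\rangle\langle2|_Q .$$

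A subscript $t\in\mathbb Z$ restricts a sum to regular modes of area $2^t$. Since $a_0\le\ell$, a geometric series gives

$$\sum_{Q\ \rm exceptional}|h_Q(z)|\lesssim1 .\tag{3.2}$$

### Consequences of the energy bound

We use (3.1) only through

$$\int\langle\rho_t\rangle\lesssim K\min(1,2^{3t/2}),\qquad\|b^2\|_2^2\le K/a_0 .\tag{3.3}$$

The second bound holds because $\|b^2\|_2^2=a_0^2\langle W\rangle/\ell^2$.

For the first, note that $\int\langle\rho\rangle=K$. In one variable, let $D_i$ project on the Haar functions of length $2^i$, and let $f_k$ be the spectral part of $f$ with $\Delta\asymp4^{-k}$. Poincaré's inequality gives $\|D_if_k\|\lesssim\min(1,2^{i-k})\|f_k\|$. By Schur's test, $\sum_i2^{-3i/2}D_i\lesssim\Delta^{3/4}$. Taking the tensor square and using Jensen's inequality, we obtain

$$\sum_{Q\ \rm regular}|Q|^{-3/2}\langle n_Q\rangle\lesssim N\big(a_0^2\langle T_2\rangle/N\big)^{3/4}\le N .$$

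This proves (3.3).

### Three classical inequalities

Let $\mathcal M$ be the maximal operator over dyadic rectangles, with sides of one site allowed. By Doob's inequality its $L^2$ norm is at most 4. Let $f_i\ge0$, and let each $E_i$ average over a partition into dyadic rectangles. By duality,

$$\int\Big(\sum E_if_i\Big)^2\le16\int\Big(\sum f_i\Big)^2 .\tag{3.4}$$

Next, let $f=\sum f_Qh_Q$. The Haar system is unconditional in $L^4$ [11]. Applying this in each variable gives

$$\int\Big(\sum h_Q^2|f_Q|^2\Big)^2\lesssim\int|f|^4 .\tag{3.5}$$

Finally, let $\mathcal R=\sum_{k\ge0}8^{-k}\mathcal M^k$ be Rubio de Francia's operator [12]. It is monotone and sublinear, and has $L^2$ norm at most 2. For $w\ge0$ it satisfies $w\le\mathcal Rw$ and $\mathcal M\mathcal Rw\le8\mathcal Rw$.

We use the following case of the weighted square function theorem in one variable [13]. If the average of a weight $w$ on every dyadic interval is at most 8 times its minimum there, then $\int w|\sum f_Ih_I|^2\lesssim\sum|f_I|^2\int wh_I^2$. The constant function is included among the $h_I$. Apply this to $\mathcal Rw$ in $x$, and then to its $x$-averages in $y$. For every $w\ge0$ we get

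$$\int w|f|^2\lesssim\sum_Q|f_Q|^2\int h_Q^2\,\mathcal Rw .\tag{3.6}$$

**Lemma 1.** *For $w=\nu$ or $w=\nu_t$,*

$$\|w^{1/2}b\|_2^2\lesssim\|w\|_2\|\rho\|_2 .$$

*The same holds if each $a_Q$ in $b$ is replaced by $\Pi_Qa_Q$.*

*Proof.* Fix a configuration $\omega$ of occupation numbers and apply (3.6) to $z\mapsto(b(z)\Psi)(\omega)$, with weight $w_\omega$. In both cases the squared coefficients are at most $(\omega_Q+1)|\Psi(\omega+Q)|^2$, where $\omega+Q$ has one more particle in $Q$. Moreover $\mathcal Rw_\omega\le\mathcal Rw_{\omega+Q}$. Summing over $\omega$ gives the bound $\int\langle\rho\,\mathcal Rw\rangle\le2\|\rho\|_2\|w\|_2$. ∎

### Reduction to two propositions

Fix $\kappa=1/5$ and define the finite numbers

$$Z_0=\max_t2^{\kappa|t|}\|\nu_t\|_2,\qquad Z=\|\rho\|_2+Z_0\ \ge K .$$

**Proposition 1.** $\|\rho\|_2\lesssim K^{1/2}+Z_0+\sum_t\|\sigma_t\|_2$.

**Proposition 2.** *For every $\Gamma\ge1$ and every $t$,*

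$$\|\nu_t\|_2+\|\sigma_t\|_2\lesssim2^{-\kappa|t|}\big[Z/\Gamma+K^{1/2}\ln(\Gamma Z)\big].$$

Together these give $Z\le C[Z/\Gamma+Z^{1/2}\ln(\Gamma Z)]$ with an absolute constant $C\ge1$. The choice $\Gamma=2C$ shows that $Z$, and hence $K$, is bounded. So the two propositions imply Theorem 2.

## IV. The classical part of the magnon field

We prove Proposition 1. Split $a_Q=c_Q+s_Q$, with $c_Q=\Pi_Qa_Q$ and $s_Q=|0\rangle\langle1|_Q$. Correspondingly $b=c+s$. Since $c_Qs_Q=0$ and $s_Qc_Q=\sqrt2\,|0\rangle\langle2|_Q$,

$$b^2=c^2+2cs+s^2+\sqrt2\,\sigma .\tag{4.1}$$

We use coherent states, but only for the occupied modes. For one mode, define an isometry $\mathcal V$ into $L^2$ of the disjoint union of an atom $\emptyset$ and the plane with measure $\pi^{-1}e^{-|\zeta|^2}d^2\zeta$. It sends $|0\rangle$ to the atom, where we set $\zeta=0$. For $n\ge1$ it sends $|n\rangle$ to $\bar\zeta^n/\sqrt{n!}$. Gaussian integration gives

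$$\mathcal V^\dagger\zeta\mathcal V=c,\quad\mathcal V^\dagger\zeta^2\mathcal V=c^2,\quad\mathcal V^\dagger|\zeta|^2\mathcal V=(n+1)\Pi,\quad\mathcal V^\dagger|\zeta|^4\mathcal V=(n+1)(n+2)\Pi .$$

The defects $e=\zeta\mathcal V-\mathcal Vc$ and $e'=\zeta^2\mathcal V-\mathcal Vc^2$ therefore have range orthogonal to that of $\mathcal V$. They satisfy $e^\dagger e\le2\Pi$ and $e'^\dagger e'\le6n$.

Now take the tensor product over all modes. Let $\mathbb E$ be expectation with respect to $|\mathcal V\Psi|^2$, and put

$$\psi=\sum h_Q\zeta_Q,\qquad\Omega^2=\mathbb E\int|\psi|^4 .$$

The compression of $\sum h_Q^2|\zeta_Q|^2$ by $\mathcal V$ is $\rho+\nu$. So (3.5) gives $\|\rho\|_2\lesssim\Omega$.

**1. The term $c^2$.** With $\mathcal V$ understood on all modes that carry no defect,

$$\psi^2\mathcal V=\mathcal Vc^2+\sum_Q\big[2h_Qe_Q(c-h_Qc_Q)+h_Q^2e'_Q\big]+\sum_{Q\ne Q'}h_Qh_{Q'}e_Qe_{Q'} .$$

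Terms with different sets of defects are orthogonal. Also $\sum h_Q^4n_Q\le\nu\rho$ and $\nu\le\rho$. Lemma 1 now yields

$$\Omega^2\lesssim\|c^2\|_2^2+\|\nu^{1/2}c\|_2^2+\int\langle\nu\rho\rangle\lesssim\|c^2\|_2^2+\Omega\|\nu\|_2 .\tag{4.2}$$

**2. The term $cs$.** We have $\|c(z)s(z)\Psi\|\le\|\psi(z)\mathcal Vs(z)\Psi\|$. At fixed $\zeta$, apply (3.6) with weight $|\psi|^2$ and coefficients $(\mathcal Vs_Q\Psi)(\zeta)$.

The measure $|\mathcal Vs_Q\Psi|^2$ is supported on $\zeta_Q=\emptyset$. In the other variables it is dominated by the marginal of $|\mathcal V\Psi|^2$ restricted to $\zeta_Q\ne\emptyset$. Hence

$$\begin{aligned}\|cs\|_2^2&\lesssim\sum_Q\mathbb E\Big[1_{\zeta_Q\ne\emptyset}\int h_Q^2\,\mathcal R\big(|\psi-h_Q\zeta_Q|^2\big)\Big]\\&\lesssim\Omega\|\nu\|_2+\sum_Q\langle n_Q\rangle\int h_Q^4\ \lesssim\ \Omega\|\nu\|_2 .\end{aligned}\tag{4.3}$$

The second line uses the sublinearity and the $L^2$ bound of $\mathcal R$.

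**3. The term $s^2$.** We use the product rule for Haar functions, familiar from discrepancy theory [14]. Let $Q\ne Q'$ be regular, with areas $2^t$ and $2^{t'}$, and with intersection $I\times J$. Then $h_Qh_{Q'}$ is a multiple of $h_I\otimes h_J$, of $1_I\otimes h_J$, or of $h_I\otimes1_J$. In the last two cases the area of $I\times J$ is $2^{\min(t,t')}$.

For fixed $t,t'$, each of these three families is orthogonal, and each member arises from $O(1+|t-t'|)$ pairs. As $s_Q^2=0$, it follows that

$$\|s_ts_{t'}\|_2^2\lesssim(1+|t-t'|)\,\|\nu_t\|_2\|\nu_{t'}\|_2 .$$

By (3.2), the exceptional parts of $s$, $\nu$ and $\sigma$ are bounded operators. Also $\|s\|_2^2\le K$. Thus $\|s^2\|_2+\|\nu\|_2\lesssim Z_0+K^{1/2}$.

Solve (4.1) for $c^2$ and insert the result in (4.2). With (3.3) and (4.3) we obtain

$$\Omega^2\lesssim\Big(K^{1/2}+Z_0+\sum_t\|\sigma_t\|_2\Big)^2+\Omega\,(Z_0+K^{1/2}).$$

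This proves Proposition 1. ∎

## V. The crossing of elongated magnons

Fix $t$ and $\Gamma$, and put

$$A=2^t,\qquad\Gamma_t=2^{\kappa|t|}\Gamma,\qquad\Xi=2^{|t|}\Gamma Z,\qquad\delta=1/100 .$$

The symbols $\lesssim_*$ and $O_*$ allow, besides a constant, a fixed power of $\Xi$. The letters $P,Q,R$ now denote regular rectangles.

A rectangle of area $A$ has *shape* $i$ if it is $2^i$ sites high. A dyadic interval has *$x$-level* $i$ if it has the width of this shape, and *$y$-level* $i$ if it has its height. Larger levels thus mean narrower in $x$ and taller in $y$.

Let $X_i$ and $Y_i$ be the one-variable projections on the Haar functions of level $i$. The constant function has $x$-level $-\infty$ and $y$-level $+\infty$.

### A cutoff

For $|Q|=A$, let $\chi_Q$ project on the states with $n_P\le\Gamma_t(A/|P|)^\delta$ for all $P\subsetneq Q$. For such $P$ and any vector $\Phi$,

$$\|\chi_Qa_P\Phi\|^2\le2\Gamma_t(A/|P|)^\delta\,\|\Pi_P\Phi\|^2 .\tag{5.1}$$

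We treat two cases together: $\beta_Q=\Pi_Q$ (case $\nu$) and $\beta_Q=|0\rangle\langle2|_Q$ (case $\sigma$). If $Q$ is the rectangle of shape $i$ containing $z$, set

$$F_i(z)=\beta_Q\chi_Q,\qquad F=\sum_iF_i .$$

The projections $\chi_Q$ commute with each other and with all $\beta_{Q'}$. So $F$ differs from $A\nu_t$, or from $A\sigma_t$, by at most $\|\sum_Q(1-\chi_Q)1_Q\|_2$ in the norm $\|\cdot\|_2$.

Now $1-\chi_Q\le\Gamma_t^{-1}\sum_{P\subsetneq Q}(|P|/A)^\delta n_P$. The sum of $n_P$ over those $P\subset Q$ with levels $(i+p,i-q)$ is $A$ times the average over $Q$ of the corresponding part of $\rho$. Apply (3.4) for each $(p,q)$ and sum with the weights $2^{-\delta(p+q)}$. In the respective cases this gives

$$\|\nu_t\|_2,\ \|\sigma_t\|_2\ \lesssim\ A^{-1}\|F\|_2+Z/\Gamma_t .\tag{5.2}$$

### Horizontal and vertical versions of $F_i$

Two occupied Haar rectangles may cross even though the particles avoid each other, because different modes interfere. We therefore modify $F_i$ so that it contains the local field amplitude as a factor.

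For $z\in Q=I\times J$ of shape $i$, let

$$v^{(r)}=\sum_{k\le i+r}X_kY_ib=h_Q(a_Q\pm\eta_Q)+\sum_{p=1}^rh_{P_p}a_{P_p}.$$

Here $\eta_Q$ annihilates the normalized mode $1_I\otimes h_J$, and the sign is $h_I(x)$. The rectangle $P_p$ contains $z$ and has levels $(i+p,i)$, so $|P_p|=2^{-p}A$. Put $\mathcal N_Q=n_Q+\eta_Q^\dagger\eta_Q$, with $\mathcal N_Q^{-1}=0$ on its kernel, and define

$$F_i^H=A\,\beta_Q\,\mathcal N_Q^{-1}v^{(0)\dagger}\chi_Q\,v^{(r)} .$$

The factor $A^{1/2}\mathcal N_Q^{-1}v^{(0)\dagger}$ has norm at most $\sqrt2$. Expanding $v^{(r)}$ gives

$$F_i^H=F_i+\sum_{p=0}^rm_i^p,\qquad X_{i+p}m_i^p=m_i^p,\tag{5.3}$$

where

$$m_i^0=\pm\beta_Q\chi_Q\mathcal N_Q^{-1}(a_Q^\dagger\eta_Q+\eta_Q^\dagger a_Q),\qquad m_i^p=A\beta_Q\mathcal N_Q^{-1}v^{(0)\dagger}\chi_Qh_{P_p}a_{P_p}\quad(p\ge1).$$

Exchanging $x$ and $y$ defines $u^{(r)}=\sum_{k\ge j-r}X_jY_kb$ and $F_j^V=F_j+\sum_{q=0}^r\tilde m_j^q$, with $Y_{j-q}\tilde m_j^q=\tilde m_j^q$. We need three properties, together with their mirror images.

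**1. Size.** The operator $m_i^0$ has norm at most 1. For $p\ge1$,

$$\|m_i^p\Phi\|^2\le2Ah_{P_p}^2\|\chi_Qa_{P_p}\Phi\|^2 .$$

Put $\tau_p^2=A\int\langle\rho_{t-p}\rangle$. Then

$$\sum_i\|F_i\|_2^2\le\tau_0^2,\qquad\sum_i\|m_i^p\|_2^2\lesssim\tau_p^2\quad(p\ge1).\tag{5.4}$$

In case $\sigma$, (5.4) also holds for $p=0$, because $m_i^0$ vanishes on states with $n_Q=0$.

In case $\nu$ we have $m_i^p=\Pi_Qm_i^p$, so (5.4) holds for the adjoint $m_i^{0\dagger}$. In this case we also have the crude bound

$$\sum_i\big(\|m_i^p\|_2^2+\|m_i^{p\dagger}\|_2^2\big)\lesssim_*4^p\qquad(p\ge0).\tag{5.5}$$

For $m^{p\dagger}$ this follows from (5.1) and the factor $\Pi_Q$. For $m^0$ it follows from $m_i^{0\dagger}m_i^0\le\mathcal N_Q$, since the modes $\eta_Q$ with $|Q|=A$ are orthonormal.

**2. A majorant in case $\sigma$.** With $P_0=Q$, the same estimates give

$$F_i^{H\dagger}F_i^H\le w_i^H:=C(r+1)A\Gamma_t\sum_{p=0}^r2^{\delta p}h_{P_p}^2\Pi_{P_p}.$$

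By the definition of $Z$, $\|\nu_{t-p}\|_2\lesssim_*2^{-\kappa p}$. Therefore

$$\Big\|\sum_iw_i^H\Big\|_2\lesssim_*r+1,\qquad\|F_i^H(z)\|_{\rm op}^2\lesssim_*4^r .\tag{5.6}$$

**3. Commutation.** Each operator attached to $Q$ acts only on sites in $Q$. So operators attached to disjoint rectangles commute.

Moreover, $F_i^H$ involves only modes of $y$-level $\le i$. It changes the occupation only of modes with $y$-level $i$ and $x$-level $\le i+r$. Likewise, $F_j^V$ involves only modes of $x$-level $\ge j$. It changes only those with $x$-level $j$ and $y$-level $\ge j-r$.

Hence, for $j-i>r$, the operators for shapes $i$ and $j$ commute if their types are $(H,H)$, $(H,V)$ or $(V,V)$. This includes their individual factors and adjoints, and $F_i$ counts as either type.

### The crossing estimate

**Lemma 2.** *Let $d\ge8$ and $r=\lfloor d/8\rfloor$. In both cases,*

$$\sum_{j-i\ge d}\|F_i^HF_j^V\|_2^2\lesssim_*2^{-r/8}.$$

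*Proof.* Let $Q$ and $Q'$ have shapes $i$ and $j$, and let them meet in $R$. Then $|R|=2^{i-j}A$. By property 3, for $z\in R$,

$$\|F_i^HF_j^V\Psi\|\le2A\,\|\chi_Q\chi_{Q'}v^{(r)}u^{(r)}\Psi\| .$$

Put $v=v^{(j-i-1)}$ and $u=u^{(j-i-1)}$, with tails $v'=v-v^{(r)}$ and $u'=u-u^{(r)}$. Then

$$v^{(r)}u^{(r)}=vu-v'u-vu'+v'u' .$$

We estimate the four terms with the help of the following consequence of Lemma 1:

$$\sum_{|P|=2^{-p}A}\|h_P\Pi_Pb\|_2^2=\|\nu_{t-p}^{1/2}b\|_2^2\lesssim_*2^{-\kappa p}.\tag{5.7}$$

*The term $vu$.* Let $b_R=\sum_{P\subset R}h_Pa_P$, and let $\pi_R$ be the projection on the function $h_R$. On $R$, the field $b-b_R$ is a function of $x$ plus a function of $y$. Bose annihilation operators commute, so on $R$

$$2vu=\pi_R(b-b_R)^2=\pi_Rb^2-2\pi_R(b_Rb)+\pi_Rb_R^2 .\tag{5.8}$$

For $P\subset R$, the product $h_Rh_P$ is either a multiple of $h_P$ or orthogonal to all $h_{P'}$ with $P'\subset R$. Thus $\pi_R(h_Pa_Pb_R)$ equals either $\pi_R(h_Pa_Pb)$ or zero.

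On functions supported in $P$, the projection $\pi_R$ has norm $(|P|/|R|)^{1/2}$. Since $\sum_{P\subset R}(|P|/|R|)^{1+\delta}\lesssim1$, Cauchy–Schwarz gives

$$\|1_R\chi_Qvu\|_2^2\lesssim\|\pi_Rb^2\|_2^2+\sum_{P\subset R}(|R|/|P|)^\delta\,\|h_P\chi_Qa_Pb\|_2^2 .$$

Now sum over $R$. If any such $R$ exists, it contains a site, so $2^{-d}Aa_0\ge1$. By (3.3), the first terms then add up to at most $KA2^{-d}$.

A rectangle $P$ of area $2^{-p}A$ lies in at most $(p+1)^2$ of the rectangles $R$. By (5.1) and (5.7), the other terms add up to $O_*\big(\sum_{p\ge d}(p+1)^22^{(2\delta-\kappa)p}\big)$.

*The terms $v'u$ and $vu'$.* By Cauchy–Schwarz and (5.1),

$$\|\chi_Qv'u\Psi\|^2\lesssim_*\sum_{r<p<j-i}2^{2\delta p}h_{P_p}^2\|\Pi_{P_p}u\Psi\|^2 .$$

Fix $P=P_p$. This fixes $i$. As $j>i+p$ varies, the fields $u$ are mutually orthogonal projections of the restriction of $b$ to $P$. By Bessel's inequality and (5.7), the total is $O_*\big(\sum_{p>r}2^{(2\delta-\kappa)p}\big)$. The term $vu'$ is the mirror image.

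*The term $v'u'$.* The two tails contain different modes. So the total is

$$O_*\Big(\sum_{p,q>r}2^{2\delta(p+q)}\|\nu_{t-p}\|_2\|\nu_{t-q}\|_2\Big).$$

Since $\kappa-2\delta>1/8$, all contributions are $O_*(2^{-r/8})$. ∎

## VI. The sum over shapes

We now show that widely separated shapes are almost orthogonal.

We use one elementary inequality. Suppose that $B_k$ commutes with $B_l^\dagger$ for $k\ne l$. Comparing the off-diagonal terms on both sides gives

$$\Big\|\sum B_k^\dagger\Phi\Big\|^2\le\Big\|\sum B_k\Phi\Big\|^2+\sum\|B_k^\dagger\Phi\|^2 .\tag{6.1}$$

A hat will denote the adjoint in case $\nu$ and the operator itself in case $\sigma$. In both cases $\hat F_i=F_i$. For $d\ge8$, with $r=\lfloor d/8\rfloor$, let

$$\Theta_d=\sum_i(\hat F_i^H,F_{i+d}^V).$$

**Lemma 3.** *There is an absolute $\theta>0$ with $|\Theta_d|\lesssim_*2^{-\theta d}$.*

*Proof.* In case $\nu$ the integrand is $\langle\Pi_Q\Psi,F_i^HF_{i+d}^V\Psi\rangle$. Cauchy–Schwarz and Lemma 2 give $|\Theta_d|\lesssim_*2^{-r/16}$.

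In case $\sigma$, write $j=i+d$. Partition the square into rectangles of levels $(i+r+1,\,j-r-1)$. On each of them $F_i^H$ depends only on $y$, and $F_j^V$ only on $x$. Let a bar denote the average over these rectangles, and put $O_i=\bar F_i^{H\dagger}\bar F_j^V$. Then

$$|\Theta_d|=\Big|\int\Big\langle\sum_iO_i\Big\rangle\Big|\le\Big\|\sum_iO_i\Big\|_2 .$$

By Cauchy–Schwarz for the terms near the diagonal,

$$|\Theta_d|^2\lesssim d\sum_i\|O_i\|_2^2+\sum_{i'>i+2d}|(O_i,O_{i'})| .\tag{6.2}$$

The operator $\bar F_i^H$ is an average of $2^{d-r-1}$ operators attached to disjoint rectangles. So (6.1), (5.6) and Jensen's inequality give

$$\|O_i\|_2^2\le\|F_i^HF_j^V\|_2^2+O_*(2^{3r-d})\,\|F_j^V\|_2^2 .$$

By Lemma 2 and (5.6), the sum over $i$ is $O_*(2^{-r/8})$.

For the second sum in (6.2), put $j'=i'+d$. Since $\bar F_i^H$ commutes with $\bar F_{i'}^{H\dagger}$,

$$(O_i,O_{i'})=\big(\bar F_{i'}^H\bar F_j^V,\ \bar F_i^H\bar F_{j'}^V\big).$$

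The right entry is the average of $F_i^HF_{j'}^V$ over rectangles of levels $(i'+r+1,\,j-r-1)$. Indeed, on these rectangles the two factors again depend on different variables. By Jensen's inequality and Lemma 2, the squared norms of the right entries sum to $O_*(2^{-r/8})$.

For the left entry, note that $w_{i'}^H$ involves only $x$-levels $\ge i'>j$. It therefore commutes with $F_j^V$. Also $\bar F^\dagger\bar F\le\overline{F^\dagger F}\le\bar w$ for either type. Using (3.4) and (5.6), we find

$$\sum_{i'>j}\|\bar F_{i'}^H\bar F_j^V\|_2^2\le\sum_{i',j}\int\langle\bar w_{i'}^H\bar w_j^V\rangle\le\Big\|\sum\bar w_{i'}^H\Big\|_2\Big\|\sum\bar w_j^V\Big\|_2\lesssim_*d^2 .$$

Cauchy–Schwarz now gives $|\Theta_d|^2\lesssim_*d\,2^{-r/16}$. ∎

*Proof of Proposition 2.* By (3.3),

$$\tau:=\sum_{p\ge0}(1+p)\tau_p\lesssim AK^{1/2}\,2^{-|t|/4}.\tag{6.3}$$

Let $L\ge8$ be an integer. The terms of $\|F\|_2^2=\sum(F_i,F_j)$ with $|i-j|\le L$ contribute $O(L\tau^2)$. For the others, (5.3) gives

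$$\sum_{j-i>L}(F_i,F_j)=\sum_{d>L}\Theta_d-\sum(\hat m_i^p,F_j)-\sum(F_i,\tilde m_j^q)-\sum(\hat m_i^p,\tilde m_j^q).\tag{6.4}$$

The last three sums run over $j-i>L$ and $0\le p,q\le(j-i)/8$.

**1. Terms with one correction.** Fix $p$ and let $L_p=\max(L,8p-1)$. Since $X_{i+p}F_j=0$ for $j\le i$,

$$\sum_{j>i+L_p}X_{i+p}F_j=X_{i+p}\Big(F-\sum_{i<j\le i+L_p}F_j\Big).$$

In case $\nu$, the operator $F_j$ is self-adjoint and commutes with $m_i^p$. So $(m_i^{p\dagger},F_j)$ is the complex conjugate of $(m_i^p,F_j)$. We may thus use whichever of $m_i^p$ and $m_i^{p\dagger}$ satisfies (5.4).

The projections $X_{i+p}$ are orthogonal as $i$ varies. Hence the sum over $i$ and $j$ is $\lesssim\tau_p(\|F\|_2+L_p\tau_0)$. Summing over $p$ and adding the mirror image gives $O(\tau\|F\|_2+L\tau^2)$.

**2. Terms with two corrections.** We have

$$(\hat m_i^p,\tilde m_j^q)=(Y_{j-q}\hat m_i^p,\ X_{i+p}\tilde m_j^q).$$

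In case $\sigma$, Cauchy–Schwarz and Bessel's inequality bound the sum over $i$ and $j$ by $O(\tau_p\tau_q)$.

In case $\nu$ we must pass between a correction and its adjoint. Let $m$ be $m_i^p$ or $m_i^{p\dagger}$. For $l>i$, the value $Y_lm(z)$ is a signed average of $2^{l-i}$ operators attached to disjoint rectangles. So (6.1) gives

$$\|Y_lm\|_2^2\le\|Y_lm^\dagger\|_2^2+2^{i-l}\|m\|_2^2 .$$

We need this for $l=j-q$, where $l-i\ge\frac78(j-i)$. With (5.4) and (5.5), it yields

$$\sum_{i,j}\|Y_{j-q}\hat m_i^p\|_2^2\lesssim\tau_p^2+O_*\Big(4^p\sum_{d>L_p}2^{-7d/8}\Big)\lesssim\tau_p^2+O_*(2^{-L/2-p}).$$

The same bound, with $q$ in place of $p$, holds for $X_{i+p}\tilde m_j^q$. In both cases, then, the last sum in (6.4) is $O(\tau^2)+O_*(2^{-L/2})$.

**3. Choice of $L$.** We may assume $\theta\le\frac12$. Collecting the terms and using Lemma 3, we get

$$\|F\|_2^2\lesssim L\tau^2+\tau\|F\|_2+O_*(2^{-\theta L}).$$

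Take $L$ to be a sufficiently large constant multiple of $\ln\Xi$. The last term is then at most $A^22^{-|t|}$, and $L\lesssim(1+|t|)\ln(\Gamma Z)$. By (6.3) and $\kappa<\frac14$,

$$A^{-1}\|F\|_2\lesssim(LK)^{1/2}2^{-|t|/4}\lesssim2^{-\kappa|t|}K^{1/2}\ln(\Gamma Z).$$

Together with (5.2), this is Proposition 2. ∎

Theorems 2 and 1 follow.

## VII. Discussion and conclusion

We have determined the order of the magnetization deficit near saturation for every spin and all $0\le\alpha\le\frac12$. There are two regimes.

1. For $1-2\alpha\lesssim\sqrt{8S-B}$, and in particular at $\alpha=\frac12$, we have $S-M\asymp\sqrt{8S-B}$. This excludes both the logarithmic factor of Ref. [7] and an essential singularity.

2. For $1-2\alpha\gg\sqrt{8S-B}$, the known dilute gas law [2] holds in the uniform form $S-M\asymp(\mu/g)\ln(g^2/\mu)$. So the square root is the asymptotic law only at $\alpha=\frac12$, not at the slightly smaller value fitted in Ref. [1].

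Bose statistics is essential. At $g=0$, the number of one-particle states per site with energy below $\mu$ is of order $\sqrt\mu\ln(1/\mu)$. Free fermions with this dispersion therefore do have the logarithm. For them the two cross terms that produce $2vu$ in (5.8) would cancel.

The proof also suggests why the ladder approximation fails. It dresses each pair of magnons with all shapes and omits the crossing of different dressed pairs. Linear spin wave theory gives a logarithm as well [7], but it expands in $1/S$ before $\mu$ is sent to zero.

Our constants are far from optimal, and we have not shown that $(S-M)/\sqrt\mu$ has a limit at $\alpha=\frac12$. The type of order in the ground state and the range $\alpha>\frac12$ are not addressed.
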